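\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newtheorem{manualtheoreminner}{Theorem}
\newenvironment{manualtheorem}[1]{%
  \renewcommand\themanualtheoreminner{#1}%
  \manualtheoreminner
}{\endmanualtheoreminner}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}

\title[Completions of Countable Excellent Domains: A Short Proof]
{Completions of Countable Excellent Domains:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loepp and Yu showed that a complete local ring containing the rationals is the completion of a countable excellent local domain exactly when it is equidimensional, is reduced, and has countable residue field. We give a short proof, in which the domain is the intersection of the ring with a countable subfield of its total quotient ring. A small addition to the argument extends the theorem to mixed characteristic.
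\end{abstract}

\maketitle

\section{Introduction}

Cohen's Structure Theorem describes all complete local rings, but it says little about the local rings that have a given completion. One way to study them is to fix a property and ask which complete local rings are completions of rings with that property. The answer is known for integral domains (see \cite{lech}), for unique factorization domains (see \cite{heitmannUFD}), for excellent domains of characteristic zero (see \cite{loepp}), and for countable domains (see \cite{barrett}). In \cite{LY}, Loepp and Yu settle the case of domains that are both countable and excellent, provided that the complete ring contains the rationals. In Section~\ref{sec:main}, we give a short proof of their main result, which reads as follows.

\begin{manualtheorem}{\ref{thm:main}}
Suppose $(T,M)$ is a complete local ring and $\Q\subseteq T$. There is a countable excellent local domain with completion $T$ precisely when
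\begin{enumerate}
    \item $T$ is equidimensional,
    \item $T$ is reduced, and
    \item $T/M$ is countable.
\end{enumerate}
\end{manualtheorem}

The proof in \cite{LY} starts from a countable local domain with completion $T$, supplied by \cite{barrett}, and enlarges it infinitely often. Each enlargement adjoins generators for certain prime ideals of $T$. It then restores the Noetherian property by means of two further nested chains of rings and an induction on the number of generators of an ideal. The later generalizations in \cite{baily} and \cite{baron} follow the same plan.

We work instead with subfields $F$ of the total quotient ring of $T$. For the ring $A=F\cap T$, being a domain, having a unique maximal ideal, and satisfying $aT\cap A=aA$ are all automatic. Everything else that we need follows once $F$ meets countably many suitable cosets $t+aT$, and one elementary lemma arranges this. There is no base ring to construct, there is no induction on generators, and no intermediate ring has to be Noetherian. Beyond basic commutative algebra we use two classical theorems, due to Ratliff and to Nagata, both of which are also used in \cite{LY}.

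Several ingredients come from earlier work. Intersecting a field with a complete ring is an old source of examples (see \cite{HRW}), and the use of transcendental coset representatives to build a domain with prescribed completion goes back to Lech \cite{lech} and Heitmann \cite{heitmannUFD}. We identify the completion by the argument behind Heitmann's criterion \cite[Proposition 1]{heitmann}. The idea of obtaining excellence from generators of ideals attached to singular loci is due to Loepp and Michaelsen \cite{LM} and is central to \cite{LY}. Our contribution is to reduce all of these steps to a single condition on cosets.

The method does not really depend on the presence of $\Q$, and it also gives the following countable version of \cite[Theorem 9]{loepp}, which we have not found in the literature.

\begin{manualtheorem}{\ref{thm:mixed}}
Theorem~\ref{thm:main} remains true if the hypothesis $\Q\subseteq T$ is weakened to $\Z\subseteq T$ and one adds the condition that no nonzero integer is a zero divisor of $T$.
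\end{manualtheorem}

Section~\ref{sec:background} recalls what we need about excellent rings. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:mixed} treats the extension.

\section{Background}\label{sec:background}

Rings are commutative and have an identity, which is shared by their subrings and subfields. Local rings are Noetherian, and finite sets count as countable. We write $(A,\frakm)$ for a local ring with maximal ideal $\frakm$, $\widehat{A}$ for its completion, and $k(P)$ for the residue field $A_P/PA_P$ at a prime ideal $P$.

\begin{definition}[see \cite{rotthaus}, Definition 1.4]
A local ring $A$ is \emph{quasi-excellent} if $\widehat{A}\otimes_A k'$ is regular whenever $P\in\Spec(A)$ and $k'$ is a finite field extension of $k(P)$. It is \emph{excellent} if, in addition, it is universally catenary.
\end{definition}

Finite separable extensions of the ground field preserve regularity. So when $k(P)$ has characteristic zero, only the \emph{formal fiber} $\widehat{A}\otimes_A k(P)$ has to be checked. Its local rings are the rings $(\widehat{A}/P\widehat{A})_Q$, where $Q\in\Spec(\widehat{A})$ and $Q\cap A=P$.

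The two theorems that we quote are the following.

\begin{theorem}[Ratliff; \cite{matsumura}, Theorems 31.6 and 31.7]\label{thm:ratliff}
A local domain is universally catenary if and only if its completion is equidimensional.
\end{theorem}

\begin{theorem}[Nagata; \cite{stacks}, Tag 07PJ]\label{thm:nagata}
If $B$ is a finitely generated algebra over a complete local ring, then the set of $Q\in\Spec(B)$ for which $B_Q$ is not regular is closed.
\end{theorem}

Let $B$ be such an algebra (in Section~\ref{sec:main}, it is the complete local ring itself), and let $I$ be an ideal of $B$. By Theorem~\ref{thm:nagata} applied to $B/I$, there is a unique radical ideal $\sigma(I)\supseteq I$ of $B$ such that, for prime ideals $Q\supseteq I$,
\[(B/I)_Q\text{ is regular}\iff \sigma(I)\nsubseteq Q.\]

\begin{lemma}\label{lem:sigma}
If $I$ is radical, then $\sigma(I)$ lies in no minimal prime ideal of $I$. Moreover, $\sigma(I)\neq I$ for every proper ideal $I$.
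\end{lemma}

\begin{proof}
The first claim holds because the localization of a reduced ring at a minimal prime ideal is a field. If $I$ is proper and $\sigma(I)=I$, then $I$ is radical and $\sigma(I)$ lies in a minimal prime ideal of $I$, contrary to the first claim.
\end{proof}

\section{Completions of Countable Excellent Local Domains}\label{sec:main}

This section is devoted to Theorem~\ref{thm:main}. The excellent domain $A$ constructed in \cite{loepp} satisfies $T=A+aT$ for every nonzero $a\in A$. A countable domain cannot have this property when $\dim T\geq 2$. We will see, however, that $A$ only has to meet countably many of the cosets $t+aT$. The following lemma allows us to meet any countable family of them.

\begin{lemma}\label{lem:cosets}
Let $(T,M)$ be a complete local ring with total quotient ring $K$, and suppose that $M$ contains a nonzerodivisor $x$. Let $\mathcal{C}$ be a countable family of cosets $t+aT$, where $t\in T$ and $a\in T$ is a nonzerodivisor. Then every countable subfield $F$ of $K$ is contained in a countable subfield of $K$ that meets every member of $\mathcal{C}$.
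\end{lemma}

\begin{proof}
We can treat the cosets one after another and take the union of the resulting fields, so it suffices to consider a single coset $t+aT$. It contains the elements
\[u=t+a\sum_{i\geq 0}\varepsilon_ix^i,\qquad \varepsilon_i\in\{0,1\}.\]
Two different sequences $(\varepsilon_i)$ give elements whose difference is $ax^j$ times a unit of $T$ for some $j$, and so is a unit of $K$. Thus these uncountably many elements are distinct modulo each maximal ideal of $K$.

The ring $K$ has finitely many maximal ideals, since they come from associated prime ideals of $T$. Each of the corresponding residue fields contains a copy of $F$ and has only countably many elements algebraic over it. Hence some $u$ is transcendental over $F$ modulo every maximal ideal of $K$. Then $f(u)$ is a unit of $K$ for every nonzero $f\in F[X]$, and so $F(u)$ is a countable subfield of $K$ that meets $t+aT$.
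\end{proof}

We now construct the domain. Equidimensionality plays no part at this stage, so we also recover the existence statement in \cite[Theorem 4.3]{baron}.

\begin{theorem}\label{thm:existence}
Suppose $(T,M)$ is a reduced complete local ring such that $\Q\subseteq T$ and $T/M$ is countable. Then $T$ has a countable quasi-excellent local subring $A$ such that $A$ is a domain and $\widehat{A}=T$.
\end{theorem}

\begin{proof}
If $\dim T=0$, then $T$ is a countable field and we take $A=T$. Otherwise, neither $M$ nor $\sigma(0)$ lies in a minimal prime ideal of $T$, by Lemma~\ref{lem:sigma}. Since $T$ is reduced, prime avoidance gives a nonzerodivisor $x\in M\cap\sigma(0)$. A nonzero polynomial over $\Q$, evaluated at $x$, is a power of $x$ times a unit. Hence $F_0=\Q(x)$ is a subfield of the total quotient ring $K$ of $T$.

Given a countable subfield $F_n$ of $K$, put $A_n=F_n\cap T$. The nonzero elements of $A_n$ are units of $K$, and so they are nonzerodivisors of $T$. As $A_n$ and $T/M$ are countable and $T$ is Noetherian, there is a countable set $W_n\subseteq T$ that contains
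\begin{itemize}
    \item[(a)] one solution $t_1,\ldots,t_m$ of each equation $c=a_1t_1+\cdots+a_mt_m$ that has $c,a_i\in A_n$ and is solvable in $T$,
    \item[(b)] generators of $M$ and representatives of all elements of $T/M$, and
    \item[(c)] generators of $\sigma(IT)$ for each finitely generated ideal $I$ of $A_n$.
\end{itemize}
By Lemma~\ref{lem:cosets}, some countable subfield $F_{n+1}\supseteq F_n$ of $K$ meets $w+aT$ for all $w\in W_n$ and all nonzero $a\in A_n$. Let $F=\bigcup_n F_n$ and $A=F\cap T=\bigcup_n A_n$. Then
\begin{equation}\label{eq:dense}
W_n\subseteq A+aT\quad\text{for every $n$ and every nonzero } a\in A_n.
\end{equation}
Because $F$ is a countable field, $A$ is a countable domain and $aT\cap A=aA$ for all $a\in A$. In particular, an element of $A$ that is a unit of $T$ is a unit of $A$, so $\frakm=M\cap A$ is the only maximal ideal of $A$.

Say that an ideal of $T$ is \emph{extended} if it is generated by elements of $A$. We will twice use the following consequence of \eqref{eq:dense}.
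\begin{itemize}
    \item[$(*)$] An ideal of $T$ that is generated by elements of $W_n$ and contains a nonzero element $a$ of $A_n$ is extended.
\end{itemize}
Indeed, it is generated by $a$ together with elements of $A$ congruent to the given generators modulo $aT$.

\medskip
\emph{The ring $A$ is Noetherian.} Let $I=(a_1,\ldots,a_m)A$ with $a_1\neq 0$, and let $c\in IT\cap A$. Choose $n$ with $c,a_1,\ldots,a_m\in A_n$. By (a), $c=\sum a_it_i$ with $t_i\in W_n$. By \eqref{eq:dense}, there are $b_i\in A$ with $t_i-b_i\in a_1T$. Then
\[c-\sum a_ib_i\in a_1T\cap A=a_1A,\]
and so $c\in I$. Thus $IT\cap A=I$ for all finitely generated ideals $I$ of $A$. These ideals therefore inherit the ascending chain condition from $T$, and $A$ is Noetherian.

\medskip
\emph{The completion of $A$ is $T$.} Since $x\in M\cap A_0$, it follows from (b), \eqref{eq:dense}, and $(*)$ that $T=A+M$ and $M=\frakm T$. Hence $M^j=\frakm^j(A+M)\subseteq A+M^{j+1}$, and so $T=A+M^j$ for all $j\geq 1$. Also, $M^j\cap A=\frakm^jT\cap A=\frakm^j$. Thus the natural maps $A/\frakm^j\to T/M^j$ are isomorphisms, and $\widehat{A}=T$.

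\medskip
\emph{The formal fibers of $A$ are regular.} Let $P\in\Spec(A)$, and choose $n$ so that $P$ has a finite generating set in $A_n$. By (c), $\sigma(PT)$ is generated by elements of $W_n$. It contains a nonzero element of $A_n$, namely a generator of $P$ if $P\neq(0)$, and $x$ if $P=(0)$. So $\sigma(PT)$ is extended, by $(*)$. It is strictly larger than $PT$ by Lemma~\ref{lem:sigma}, and therefore it contains some $s\in A\setminus P$. A prime ideal $Q$ of $T$ with $Q\cap A=P$ does not contain $s$, so $(T/PT)_Q$ is regular.

Finally, $\Q\subseteq A$, so every $k(P)$ has characteristic zero. Hence $A$ is quasi-excellent.
\end{proof}

The characterization follows at once.

\begin{theorem}[Loepp and Yu, \cite{LY}]\label{thm:main}
Suppose $(T,M)$ is a complete local ring and $\Q\subseteq T$. There is a countable excellent local domain with completion $T$ precisely when
\begin{enumerate}
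    \item $T$ is equidimensional,
    \item $T$ is reduced, and
    \item $T/M$ is countable.
\end{enumerate}
\end{theorem}

\begin{proof}
If the three conditions hold, then the domain given by Theorem~\ref{thm:existence} is universally catenary by Theorem~\ref{thm:ratliff}, and so it is excellent.

Conversely, let $(A,\frakm)$ be a countable excellent local domain with $\widehat{A}=T$. Theorem~\ref{thm:ratliff} gives (1). By flatness, the nonzero elements of $A$ are nonzerodivisors of $T$. So $T$ embeds in the regular ring $T\otimes_A k((0))$, which gives (2). The isomorphism $T/M\cong A/\frakm$ gives (3).
\end{proof}

\section{Completions of Countable Excellent Local Domains in Mixed Characteristic}\label{sec:mixed}

The proof of Theorem~\ref{thm:existence} used the inclusion $\Q\subseteq T$ only to define $F_0$ and to avoid finite extensions of the fields $k(P)$. In this section, we deal with both points directly. Nothing here is needed for Theorem~\ref{thm:main}.

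\begin{theorem}\label{thm:mixed}
Theorem~\ref{thm:main} remains true if the hypothesis $\Q\subseteq T$ is weakened to $\Z\subseteq T$ and one adds the condition that no nonzero integer is a zero divisor of $T$.
\end{theorem}

\begin{proof}
The proof of necessity is unchanged, and it shows that the nonzero integers, being nonzero elements of $A$, are nonzerodivisors of $T$.

For sufficiency, we may assume that $\dim T\geq 1$, and we choose $x$ as in the proof of Theorem~\ref{thm:existence}. By hypothesis, $\Q\subseteq K$. By Lemma~\ref{lem:cosets}, some countable subfield $F_0$ of $K$ meets $x+x^2T$. After multiplying $x$ by a unit of $T$, we therefore have $x\in F_0$. Now carry out the same construction, but let $W_n$ also contain
\begin{itemize}
    \item[(d)] the coefficients of a finite generating set of $\sigma(IT[Y])$, for each finite list of variables $Y$ and each finitely generated ideal $I$ of $A_n[Y]$.
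\end{itemize}
We obtain a countable local domain $A$ with completion $T$ and regular formal fibers. It is universally catenary by Theorem~\ref{thm:ratliff}. Since $k((0))$ has characteristic zero, it remains to show that $T\otimes_Ak'$ is regular when $P\neq(0)$ and $k'$ is a finite extension of $k(P)$.

Sending variables $Y$ to generators of $k'$ over $k(P)$, we can write $k'=k(P')$ for a prime ideal $P'$ of $A[Y]$ lying over $P$. Then $T\otimes_Ak'$ is the localization of $T[Y]/P'T[Y]$ at the multiplicative set $A[Y]\setminus P'$. Choose $n$ so that $A_n$ contains a nonzero element $a$ of $P$ and $A_n[Y]$ contains a finite generating set of $P'$. The ideal $J=\sigma(P'T[Y])$ contains $a$. By (d) and \eqref{eq:dense}, it has generators that are congruent modulo $a$ to elements of $A[Y]$, and so it is generated by elements of $A[Y]$. The ideal $P'T[Y]$ is proper by faithful flatness, so $J$ is strictly larger by Lemma~\ref{lem:sigma}. Hence $J$ meets $A[Y]\setminus P'$, and $T\otimes_Ak'$ is regular.
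\end{proof}

\begin{example}
Let $\Z_p$ be the ring of $p$-adic integers. The ring $\Z_p[[y,z]]/(yz)$ is reduced and equidimensional, has no $\Z$-torsion, and has finite residue field. By Theorem~\ref{thm:mixed}, it is the completion of a countable excellent local domain.
\end{example}

\end{document}
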